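\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Pluricanonical forms along lc centers]{On pluricanonical forms along log canonical centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that a log pluricanonical system, whose degree depends only on the dimension and the denominators of the boundary, defines the Iitaka map along every log canonical center outside the stable base locus. It follows that a single plurigenus decides whether an isolated $\mathbb Q$-Gorenstein singularity is log terminal, strictly log canonical, or not log canonical. We also obtain uniform Iitaka maps for semi log canonical minimal models.
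\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a normal isolated singularity $P\in X$ of dimension $n\geq 2$. Choose a resolution $\pi:Y\to X$, isomorphic over $X\setminus P$, for which $E=\pi^{-1}(P)_{\mathrm{red}}$ is a simple normal crossing divisor. Watanabe \cite{watanabe} introduced the plurigenera
$$
\delta_k(P\in X)=\dim_{\mathbb C}\mathcal O_X(kK_X)/\pi_*\mathcal O_Y(kK_Y+(k-1)E).
$$
When $K_X$ is $\mathbb Q$-Cartier, the singularity is log terminal if and only if all the $\delta_k$ vanish, and it is log canonical if and only if they are all at most one (see \cite{ishii-asymptotic}). For surfaces, Okuma \cite{okuma} showed that $\delta_4=\delta_6=0$ already forces log terminality.

If $P\in X$ is log canonical and not log terminal, then $\delta_k\ne 0$ exactly when $kK_X$ is Cartier. Hence any criterion of Okuma's type bounds the indices of such singularities. Ishii \cite{ishii-q} and Fujino \cite{fujino-index} found this bound in dimension three, and their methods are compared in \cite{fujino-isolated}. In all dimensions, the bound follows from the recent index theorem for semi log canonical Calabi--Yau pairs (\cite{openai}, \cite{hls}). We prove the criterion itself, for all normal isolated singularities.

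\begin{thm}\label{thm-sing}
For every $n\geq 2$ there is a positive integer $m=m(n)$ with the following properties. Let $P\in X$ be an $n$-dimensional normal isolated singularity.
\begin{itemize}
\item[(1)] If $\delta_m=0$, then $\delta_k=0$ for every $k\geq 1$.
\item[(2)] If $K_X$ is $\mathbb Q$-Cartier, then
$$
\begin{cases}
\delta_m=0 &\text{if $X$ is log terminal},\\
\delta_m=1 &\text{if $X$ is log canonical but not log terminal},\\
\delta_m\geq n &\text{if $X$ is not log canonical}.
\end{cases}
$$
\end{itemize}
\end{thm}

This is a special case of a statement about arbitrary lc pairs. Let $(X,B)$ be an lc pair, projective over an affine variety $S$, and let $pB$ be integral. For a positive multiple $k$ of $p$, we put
$$
R_k=H^0(X,\mathcal O_X(k(K_X+B))).
$$
An element of $R_k$ \emph{vanishes on} a subvariety $V$ if it is zero or its divisor of zeros contains $V$. Let $\mathbb K_k(V)\subset \mathbb C(V)$ be the field generated by the restrictions $(s'/s)|_V$, where $s,s'\in R_k$ and $s$ does not vanish on $V$.

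\begin{thm}[Main theorem]\label{thm-main}
For positive integers $n$ and $p$, there is a positive multiple $m=m(n,p)$ of $p$ with the following property. Let $(X,B)\to S$ be as above with $\dim X=n$, and let $V$ be $X$ or an lc center of $(X,B)$. Suppose that some element of some $R_k$ does not vanish on $V$. Then, for every positive multiple $l$ of $m$,
\begin{itemize}
\item[(1)] some element of $R_l$ does not vanish on $V$, and
\item[(2)] $\mathbb K_l(V)$ contains $\mathbb K_k(V)$ for every $k$.
\end{itemize}
\end{thm}

For example, if $X$ is projective and $K_X+B$ is ample, then $|m(K_X+B)|$ is free at the generic point of every lc center and is birational on every lc center. Neither the volume, nor the Cartier index, nor the number of lc centers is assumed to be bounded.

Two extreme cases were known. For $V=X$ and $S$ a point, Theorem \ref{thm-main} is the effective log Iitaka fibration theorem. It is due to Hacon--McKernan--Xu \cite{hmx} in the big case, and to OpenAI in general; see Hu--Liu--Shen \cite[Corollary 1.2]{hls} for the history and for DCC coefficients. For $S=X$, it is the boundedness of the index at the generic point of an lc center.

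Our method also applies to non-normal varieties. The next theorem extends the slc index theorem, which is the case where $Y$ is a point.

\begin{thm}\label{thm-slc}
For positive integers $n$ and $p$, there is a positive multiple $m=m(n,p)$ of $p$ with the following property. Let $(X,B)$ be a projective slc pair of pure dimension $n$ such that $pB$ is integral and $K_X+B$ is nef. Let $f:X\to Y$ be its canonical model. Then, for every positive multiple $l$ of $m$, the sections of $\mathcal O_X(l(K_X+B))$ define a birational map from $Y$ onto its image.
\end{thm}

Let us explain the main difficulty. Let $Z$ be the image of an lc center in the canonical model. An lc place over $Z$ is fibered in Calabi--Yau pairs over a finite cover of $Z$, and we have no bound for the degree of this cover. So we cannot use the effective Iitaka fibration theorem on the cover and then take norms. Instead we keep all the divisors over $Z$ together. Their minimal strata are birational to each other, as in \cite{fujino-isolated} and \cite{kollar}. This allows us to lift the Galois group of the cover to birational maps which preserve a pluricanonical form, and so to bound the denominators of the moduli divisor on $Z$ itself. The resulting forms extend to $X$ by a vanishing theorem in which no Cartier index appears.

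Adjunction to arbitrary lc centers, without uniform bounds, is in \cite{fh}, and the reduction of moduli divisors to minimal strata is in \cite{fg-moduli}. The idea of bounding moduli denominators by the action of inertia groups on residues is due to OpenAI and is developed in \cite{hls}, for contractions of normal varieties. We use two results from preprints of 2026, Theorems \ref{gmm} and \ref{index} below. Our constants are not explicit, and we prove nothing about Shokurov's index conjecture for klt singularities.

The paper is arranged as follows. Section \ref{sec2} collects the results which we quote. In Section \ref{sec3}, we study minimal strata together with a pluricanonical form. Section \ref{sec4} constructs forms of bounded degree on fibrations whose generic fiber is an slc Calabi--Yau pair. We prove Theorems \ref{thm-main} and \ref{thm-slc} in Section \ref{sec5}, and Theorem \ref{thm-sing} in Section \ref{sec6}.

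\begin{notation}
We write $A(F,X,B)=a(F,X,B)+1$ for the log discrepancy of a prime divisor $F$ over $X$. A \emph{stratum} of a dlt pair $(X,B)$ is $X$ itself or an lc center. A \emph{thrifty resolution} of a dlt pair is a projective log resolution which is an isomorphism over the generic point of every stratum. We write $D=D^{=1}+D^{<1}$ for a $\mathbb Q$-divisor with coefficients at most one.
\end{notation}

The ground field is $\mathbb C$. Our reference for singularities of pairs, differents, and residues is \cite{kollar}.

\section{Preliminaries}\label{sec2}

\subsection{Pluricanonical forms}
An \emph{$l$-form} on a variety, or on its function field, is a nonzero rational $l$-canonical form $\theta$. For a divisorial valuation $F$, we put
$$
A_\theta(F)=1+\frac{1}{l}\ord_F\theta .
$$
If $D=\Div\theta+l\Delta$ is $\mathbb Q$-Cartier on a normal variety $X$, then
\begin{equation}\label{eq-disc}
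A_\theta(F)=A(F,X,\Delta)+\frac{1}{l}\ord_FD .
\end{equation}
If $F'$ extends $F$ to a finite field extension with ramification index $e$, then the Hurwitz formula gives
\begin{equation}\label{eq-hur}
A_\theta(F')=eA_\theta(F).
\end{equation}
Suppose that $l$ is even, $(X,\Delta)$ is dlt, and $V$ is a stratum not contained in $\Supp D$. The residue $\theta_V$ is then a well-defined $l$-form on $V$. It satisfies $\Div\theta_V+l\Delta_V=D|_V$, where $K_V+\Delta_V=(K_X+\Delta)|_V$.

We use forms over $\mathbb C$ even on the generic fiber of a morphism. Dividing by a fixed form on the base turns them into forms over the function field of the base.

\subsection{Results which we use}
The first theorem is due to OpenAI and to Hu--Ji--Liu (see \cite[Section 1]{hls} for the references).

\begin{thm}\label{gmm}
A projective lc pair with rational boundary and pseudo-effective log canonical divisor has a good minimal model.
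\end{thm}

We use its standard relative consequence. Let $(X,\Delta)$ be a log smooth lc pair, projective over a quasi-projective variety $U$, with $K_X+\Delta$ pseudo-effective over $U$. Then a minimal model program with scaling over $U$ ends with a good minimal model. To see this, compactify and add the pull-back of a general sufficiently ample divisor on the base. By the bound on the lengths of extremal rays, all the steps are over the base, and they terminate by \cite[Theorem 4.1]{birkar}.

\begin{thm}[{\cite{openai}, \cite[Corollary 1.5]{hls}}]\label{index}
Let $\Lambda\subset[0,1]\cap\mathbb Q$ be a DCC set. Over an uncountable algebraically closed field of characteristic zero, the following hold.
\begin{itemize}
\item[(1)] There is $l_0=l_0(n,\Lambda)>0$ such that $l_0(K_X+\Delta)\sim 0$ for every projective slc pair of pure dimension at most $n$ with coefficients in $\Lambda$ and $K_X+\Delta\sim_{\mathbb Q}0$.
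\item[(2)] There is $L=L(n,l)>0$ with the following property. Let $(X,\Delta)$ be a projective lc pair of dimension at most $n$ with $l(K_X+\Delta)\sim 0$. Then every $B$-birational self-map acts on $H^0(X,l(K_X+\Delta))$ by an $L$-th root of unity.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorems 1.3 and 8.1]{bz}}]\label{bz}
Fix $n$, $q$, and a DCC set $\Lambda'\subset[0,1]$. There are a rational number $0<\varepsilon<1$ and an integer $m>0$ with the following property. Let $(Z,C)$ be a projective log smooth pair of dimension at most $n$ with coefficients in $\Lambda'$. Let $qM$ be a nef Cartier divisor such that $K_Z+C+M$ is big. Then $|\lfloor l(K_Z+\varepsilon C+M)\rfloor|$ is birational for every positive multiple $l$ of $m$.
\end{thm}

Indeed, \cite[Theorem 8.1]{bz} makes $K_Z+\varepsilon C+M$ big, and we apply \cite[Theorem 1.3]{bz} with the DCC set $\varepsilon\Lambda'$.

\begin{thm}[{\cite[Theorem 4.40]{kollar}, cf.~\cite[Section 2]{fujino-abundance}}]\label{link}
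Let $(X,\Delta)$ be dlt and let $f:X\to U$ be projective with $K_X+\Delta\sim_{\mathbb Q,f}0$. Let $u\in U$ be a point whose fiber is connected. Among the strata whose image contains $u$, any two minimal ones are joined by a chain of $\mathbb P^1$-links over $U$.
\end{thm}

In a $\mathbb P^1$-link, two strata $W_1$ and $W_2$ lie in a stratum $V$ with the same image in $U$. Birationally, $V$ is a $\mathbb P^1$-bundle over a $U$-variety, and its horizontal boundary consists of the two sections $W_1$ and $W_2$. The form $(dx/x)^{\otimes l}$ has the same residue at $0$ and $\infty$ for even $l$. Hence, if $\Div\theta+l\Delta=0$, the induced birational map $W_1\dashrightarrow W_2$ over $U$ identifies $\theta_{W_1}$ with $\theta_{W_2}$.

\begin{thm}[{\cite[Theorem 6.3]{fujino-fundamental}}]\label{van}
Let $(X,\Delta)$ be a log smooth lc pair, let $h:X\to Y$ be projective, and let $Y$ be projective over an affine variety $S$. Let $L$ be a Cartier divisor with $L-(K_X+\Delta)\sim_{\mathbb Q}h^*H$.
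\begin{itemize}
\item[(1)] The support of every nonzero local section of $R^ih_*\mathcal O_X(L)$ contains the generic point of the image of a stratum of $(X,\Delta)$.
\item[(2)] If $H$ is ample over $S$, then $H^1(Y,h_*\mathcal O_X(L))=0$.
\end{itemize}
\end{thm}

\section{Minimal strata with a pluricanonical form}\label{sec3}

Throughout this section, $l$ is even.

\begin{say}[Sources]\label{def-source}
Let $u$ be a point of a normal variety $U$, with residue field $\kappa$. Let $\theta$ be an $l$-form on a function field $\mathbb F\supset\mathbb C(U)$. A \emph{model} of $(\mathbb F,\theta)$ at $u$ is a dlt pair $(X,\Delta)$ with $\mathbb C(X)=\mathbb F$ such that
\begin{itemize}
\item $X$ is projective with geometrically connected fibers over a neighborhood of $u$,
\item $\Div\theta+l\Delta=0$, and
\item the generic point of some stratum maps to $u$.
\end{itemize}
Let $R$ be minimal among the strata whose generic point maps to $u$. Let $\overline R$ be a component of its geometric fiber over $u$, and let $\rho$ be the form on $\overline R$ given by $\theta_R$. Following Koll\'ar, we call $(\overline R,\rho)$ a \emph{source} of $(\mathbb F,\theta)$ at $u$. The pair $(\overline R,-\frac1l\Div\rho)$ is projective and klt over $\overline\kappa$.
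\end{say}

\begin{lem}[{cf.~\cite[Theorem 4.45]{kollar}}]\label{source}
Any two sources of $(\mathbb F,\theta)$ at $u$ are related by a birational map over $\overline\kappa$ which identifies their forms.
\end{lem}

\begin{proof}
We first fix the model. After passing to an \'etale neighborhood of $u$, the fibers over $u$ of the strata in question are geometrically irreducible. Then the assertion follows from Theorem \ref{link}.

Next we take two models $X_1$ and $X_2$. Let $c_i$ be the codimension of the minimal strata over $u$ in $X_i$. We may assume that $c_1\geq c_2$. Let $R_1\subset X_1$ be such a stratum. Let $v$ be a monomial valuation at its generic point whose weights are linearly independent over $\mathbb Q$. It has rational rank $c_1$, residue field $\mathbb C(R_1)$, and log discrepancy zero. Since $X_2$ is dlt and crepant to $X_1$, the valuation $v$ is also monomial at the generic point of a stratum $R_2\subset X_2$, and this point maps to $u$. We have $c_1\leq\operatorname{codim}R_2\leq c_2$. So $R_2$ is minimal, the weights on $X_2$ are linearly independent, and $\mathbb C(R_2)$ is also the residue field of $v$.

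The local equations of the boundary on the two models give two bases of the value group of $v$. Hence they differ by a unimodular monomial transformation and by units of the valuation ring. The residue maps thus agree up to sign, and $l$ is even.
\end{proof}

\begin{say}[Weights]\label{def-weight}
Let $k$ be a function field. A \emph{Calabi--Yau pair over $k$} will mean a geometrically integral projective dlt pair $(V,\Delta)$ over $k$, together with an $l$-form $\theta$ such that $\Div\theta+l\Delta=0$ on $V$. For a divisorial valuation $Q$ of $k$, we put
$$
w_V(Q)=\inf_F\frac{A_\theta(F)}{e(F/Q)}.
$$
Here $F$ runs through the divisorial valuations of the function field of $V$ such that $\ord_F|_k=e(F/Q)\ord_Q$ with $e(F/Q)>0$.
\end{say}

\begin{lem}\label{weight}
In \ref{def-weight}, the number $w=w_V(Q)$ is rational, and the following hold.
\begin{itemize}
\item[(1)] There are a smooth model $U$ of $k$ on which $Q$ is a divisor, and a dlt pair $(V^\flat,\Delta^\flat)$ with a projective morphism $f:V^\flat\to U$, such that
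$$
\Div\theta+l\Delta^\flat=lw\,f^*Q .
$$
The generic fiber is birational to $V$, isomorphically at the generic point of every stratum of $V$. Some component of $\lfloor\Delta^\flat\rfloor$ maps onto $Q$.
\item[(2)] If $W$ is a geometrically integral stratum of $V$, with the form $\theta_W$, then $w_W(Q)=w_V(Q)$.
\end{itemize}
\end{lem}

\begin{proof}
We extend a thrifty resolution of $V$ to a projective morphism $f:V_1\to U$ from a smooth variety, such that $\Supp\Div\theta\cup\Supp f^*Q$ is a simple normal crossing divisor. We shrink $U$ freely around the generic point of $Q$. Let $w$ be the minimum of $A_\theta(F)/e(F/Q)$ over the components $F$ of $f^*Q$. Then
$$
\Theta=wf^*Q-\tfrac1l\Div\theta
$$
has coefficients at most one. So $(V_1,\Theta)$ is sub lc, and $w=w_V(Q)$ by \eqref{eq-disc}.

Let $\Delta_1$ be the sum of $(f^*Q)_{\mathrm{red}}$ and the positive horizontal part of $\Theta$. We put $G=\Delta_1-\Theta\geq 0$. Then $K_{V_1}+\Delta_1\sim_{\mathbb Q,f}G$. On the generic fiber, $G$ is exceptional over $V$. Moreover, $\Supp G$ omits a component of $f^*Q$. By Theorem \ref{gmm}, a minimal model program over $U$ leads to a good minimal model $(V^\flat,\Delta^\flat)$. Its steps are isomorphisms outside the support of the transform of $G$. On $V^\flat$, this transform is semi-ample over $U$ and has Iitaka dimension zero on the generic fiber, so it is vertical. It is nef and omits a component of the connected fiber over $Q$, so it is zero. This proves (1).

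Let $W^\flat\subset V^\flat$ be the stratum corresponding to $W$. By adjunction, $(W^\flat,\Delta_{W^\flat})$ is dlt and
$$
\Div\theta_W+l\Delta_{W^\flat}=lw\,f^*Q|_{W^\flat}.
$$
Hence $w_W(Q)\geq w$. Some stratum of $V^\flat$ has image $Q$. By Theorem \ref{link}, every stratum which is minimal among those whose image contains $Q$ also has image $Q$. One of them lies in $W^\flat$ and is an lc center of $(W^\flat,\Delta_{W^\flat})$. Therefore $w_W(Q)=w$.
\end{proof}

\begin{lem}\label{inertia}
In \ref{def-weight}, assume that $\dim V\leq n$ and that $w=w_V(Q)$ is an integer. Let $\sigma$ be a $\mathbb C$-automorphism of $k$ of order $e$ which fixes $Q$ and acts trivially on its residue field. Suppose that $\sigma$ extends to an automorphism $\gamma$ of the function field $\mathbb F$ of $V$ with $\gamma\theta=\theta$. Then $e$ divides $lLw$, where $L=L(n,l)$.
\end{lem}

\begin{proof}
We choose a uniformizer $t$ at $Q$ with $\sigma t=\zeta t$, where $\zeta$ is a primitive $e$-th root of unity. We put $\eta=t^{-lw}\theta$ and $c=\zeta^{-lw}$, so that $\gamma\eta=c\eta$. By Lemma \ref{weight}(1), $(\mathbb F,\eta)$ has a model at the generic point of $Q$. Let $(\overline R,\rho)$ be its source.

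The same model shows that $(\overline R,c\rho)$ is a source of $(\mathbb F,c\eta)$. We can also transport the model by $\gamma$. Since $\sigma$ preserves the valuation ring of $Q$ and is the identity on its residue field, we find that $(\overline R,\rho)$ is a source of $(\mathbb F,c\eta)$ as well. By Lemma \ref{source}, a birational self-map of $\overline R$ multiplies $\rho$ by $c$. Such a map is $B$-birational for $(\overline R,-\frac1l\Div\rho)$. Thus $c^L=1$ by Theorem \ref{index}(2).
\end{proof}

\section{Fibrations with semi log canonical generic fiber}\label{sec4}

\begin{say}\label{setting}
We fix $n$ and a DCC set $\Lambda\subset[0,1]\cap\mathbb Q$ containing $1$. We consider the following data.
\begin{itemize}
\item[(i)] A normal variety $Z$, projective over an affine variety $S$. We put $k=\mathbb C(Z)$.
\item[(ii)] A geometrically connected projective slc pair $(T_k,\Delta_k)$ of pure dimension over $k$.
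\item[(iii)] Lc pairs $(T_j,\Delta_j)$ of dimension at most $n$ with coefficients in $\Lambda$, and projective surjective morphisms $h_j:T_j\to Z$. Their generic fibers are the components of the normalization of $(T_k,\Delta_k)$, with the conductor included in the boundary.
\item[(iv)] A generator $s$ of $\omega_{T_k}^{[r]}(r\Delta_k)$ for some $r>0$, and a $\mathbb Q$-divisor $H$ on $Z$, ample over $S$, such that $\Div s+r\Delta_j=rh_j^*H$ on every $T_j$.
\end{itemize}
The fibers of $h_j$ need not be connected.
\end{say}

\begin{prop}\label{key}
There are even positive integers $l_0$ and $m$, with $l_0\mid m$ and depending only on $n$ and $\Lambda$, such that the following holds in \ref{setting}. There is a generator $\theta$ of $\omega_{T_k}^{[l_0]}(l_0\Delta_k)$. For every positive multiple $l$ of $m$, there is a nonzero vector space $N_l\subset k$ such that
\begin{itemize}
\item[(1)] the quotients of elements of $N_l$ generate $k$, and
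\item[(2)] for $0\ne\varphi\in N_l$ and every $j$, the divisor $\Div(\varphi\theta^{l/l_0})+l\Delta_j$ on $T_j$ is effective, is vertical over $Z$, and contains every vertical component of $\lfloor\Delta_j\rfloor$.
\end{itemize}
\end{prop}

\begin{proof}
We divide the argument into five steps.

\setcounter{step}{0}
\begin{step}
We apply Theorem \ref{index}(1) over $\overline k$ and take $l_0$ even. Since $H^0(T_k,\mathcal O_{T_k})=k$, the generator $\theta$ exists over $k$, and $s^{l_0}=\psi\theta^r$ with $\psi\in k^\times$. After replacing $H$ with $H-\frac1{rl_0}\Div\psi$, we have
\begin{equation}\label{eq-H}
\Div\theta+l_0\Delta_j=l_0h_j^*H
\end{equation}
for every $j$. If $Z$ is a point, we take $N_l=\mathbb C$. So we assume $\dim Z>0$.

For a divisorial valuation $Q$ of $k$, let $w(Q)$ be the infimum of $A_\theta(F)/e(F/Q)$, taken over all $j$ and all divisorial valuations $F$ of $\mathbb C(T_j)$ lying over $Q$.
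\end{step}

\begin{step}\label{step-galois}
We take dlt blow-ups of the generic fibers of the $h_j$. Let $k'/k$ be a finite Galois extension over which all their strata split into geometrically integral components. After this base change, the dlt blow-ups decompose into Calabi--Yau pairs $V_\alpha$ over $k'$.

The scheme $T_k\otimes k'$ is connected and $S_2$, hence connected in codimension one. Suppose that the components corresponding to $\alpha\neq\beta$ meet along a divisor. It gives strata $D_\alpha\subset V_\alpha$ and $D_\beta\subset V_\beta$ with the same function field and the same residue of $\theta$. A minimal stratum of $D_\alpha$ is a minimal stratum of $V_\alpha$, and likewise for $\beta$. So Lemma \ref{source}, applied at the generic point of the base, shows that all the minimal strata of all the $V_\alpha$ are birational over $\overline k$, compatibly with their forms. There are finitely many of them. After enlarging $k'$, these birational maps are defined over $k'$.

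We fix one minimal stratum $W$. An element $\sigma\in\operatorname{Gal}(k'/k)$ preserves $\theta$ and carries $W$ to another minimal stratum. By composing with one of the maps above, we obtain:
\begin{itemize}
\item[($*$)] every $\sigma\in\operatorname{Gal}(k'/k)$ extends to an automorphism of the function field of $W$ which preserves $\theta_W$.
\end{itemize}

Let $Q'$ be an extension of $Q$ to $k'$. By Lemma \ref{weight}(2), we have $w_{V_\alpha}(Q')=w_W(Q')$ for every $\alpha$. By ($*$), this number is independent of the extension $Q'$. Hence \eqref{eq-hur} gives
\begin{equation}\label{eq-w}
w_W(Q')=e(Q'/Q)\,w(Q).
\end{equation}
In particular, $w(Q)$ is rational. All of this remains true for any larger finite Galois extension of $k$.
\end{step}

\begin{step}\label{step-den}
We put $q=l_0L(n,l_0)$ and claim that $q\,w(Q)\in\mathbb Z$ for every $Q$.

To prove this for a given $Q$, we enlarge $k'$ by a root of a uniformizer at $Q$. By \eqref{eq-w}, we may then assume that $w_W(Q')$ is an integer. The inertia group of $Q'$ is cyclic of order $e=e(Q'/Q)$. By ($*$), Lemma \ref{inertia} applies to its generator. So $e$ divides $q\,w_W(Q')=qe\,w(Q)$, as claimed.
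\end{step}

\begin{step}\label{step-moduli}
We fix a rational top form on $Z$, and use it to define the canonical divisors of all the models of $k$ and $k'$. On a normal model $Z_1$ of $k$, we put
$$
M_{Z_1}=-K_{Z_1}-\sum_Q(1-w(Q))Q .
$$
We define $M'$ on the models of $k'$ in the same way, using $w_W$.

Extend $W$ to a contraction of projective varieties, and give the total space the subboundary $-\frac1{l_0}\Div\theta_W$. The log canonical divisor is $\mathbb Q$-linearly trivial, and the generic fiber is crepant to a klt pair with effective boundary. The coefficient of the discriminant at $Q'$ is $1-w_W(Q')$, so $M'$ is the moduli b-divisor. By Ambro's theorem \cite[Theorem 0.2]{ambro}, there is a smooth projective model $Z_1'$ of $k'$ on which $M'$ is nef, and from which it is pulled back to all higher models. We may assume that $\operatorname{Gal}(k'/k)$ acts on $Z_1'$. Let $Z_1$ be the quotient, which is $\mathbb Q$-factorial.

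By \eqref{eq-hur} and \eqref{eq-w}, the coefficient of $M'$ at any $Q'$ is $e(Q'/Q)$ times the coefficient of $M$ at $Q$. It follows that $M_{Z_1}$ is nef and that $M$ is its pull-back on every higher model. By Step \ref{step-den}, $qM$ is a nef Cartier divisor on every smooth projective model dominating $Z_1$.
\end{step}

\begin{step}
For a prime divisor $Q$ over $Z$, we put $t(Q)=w(Q)-\ord_QH$. By \eqref{eq-disc} and \eqref{eq-H},
$$
t(Q)=\inf_{j,F}\frac{A(F,T_j,\Delta_j)}{e(F/Q)}\geq 0 .
$$
If $Q$ is a divisor on $Z$, then $t(Q)\leq 1$. In this case $t(Q)$ is, for some $j$, the lc threshold of $h_j^*Q$ with respect to $(T_j,\Delta_j)$ over the generic point of $Q$, where $h_j^*Q$ is Cartier. Such thresholds form an ACC set depending only on $n$ and $\Lambda$ by \cite[Theorem 1.1]{hmx}. Thus $C=\sum_{Q\subset Z}(1-t(Q))Q$ is a boundary with coefficients in a fixed DCC set.

Each vertical component of a $\lfloor\Delta_j\rfloor$ lies over a divisorial valuation $Q$ of $k$ with $t(Q)=0$. We take a projective log resolution $\nu:\widetilde Z\to Z$ of $(Z,C)$ which maps to $Z_1$, and on which these finitely many $Q$ are divisors. Let $\widetilde C$ be the sum of $\nu_*^{-1}C$ and the reduced exceptional divisor. Then
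$$
K_{\widetilde Z}+\widetilde C+M_{\widetilde Z}=\nu^*H+G,\qquad G=\sum_{Q\ \text{exceptional}}t(Q)Q\geq 0 .
$$
Let $\varepsilon$ and $m$ be given by Theorem \ref{bz}, with $m$ divisible by $l_0$. We put
$$
N_l=H^0(\widetilde Z,\mathcal O_{\widetilde Z}(\lfloor l(K_{\widetilde Z}+\varepsilon\widetilde C+M_{\widetilde Z})\rfloor))\subset k .
$$
Let $\widetilde Z\to S'\to S$ be the Stein factorization. Theorem \ref{bz} applies to the geometric generic fiber of $\widetilde Z\to S'$. Since $S'$ is affine, $N_l$ is an $\mathcal O(S')$-module which spans the space of sections on the generic fiber. This gives $N_l\neq0$ and (1).

For $0\neq\varphi\in N_l$, we put $\Gamma=\Div\varphi+lH$ on $Z$. Then
$$
\nu^*\Gamma\geq l(1-\varepsilon)\widetilde C-lG .
$$
Pushing forward, we get $\Gamma\geq 0$. If $Q$ is a divisor on $\widetilde Z$ with $t(Q)=0$, then $\ord_Q\Gamma\geq l(1-\varepsilon)>0$. Since
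$\Div(\varphi\theta^{l/l_0})+l\Delta_j=h_j^*\Gamma$, we obtain (2).
\end{step}
The proposition is proved.
\end{proof}

\section{Extension from log canonical centers}\label{sec5}

In this section, we use Proposition \ref{key} with the DCC set
$$
\Lambda=\left\{\left.\frac{a-1+b/p}{a}\ \right|\ a\in\mathbb Z_{>0},\ b\in\mathbb Z_{\geq 0}\right\}\cap[0,1].
$$
It contains the coefficients of $B$, and those of the different on any component of $\lfloor B\rfloor$. We take $m$ divisible by $p$. We regard nonzero elements of $R_l$ as $l$-forms.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We first pass to a convenient model.

\setcounter{step}{0}
\begin{step}
Let $F$ be an lc place with center $V$. If $V=X$, we use the trivial valuation instead. By \eqref{eq-disc}, a nonzero $s\in R_k$ does not vanish on $V$ if and only if $A_s(F)=0$. The fields $\mathbb K_k(V)$ can be computed in the residue field of $F$.

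We take a log resolution, add the reduced exceptional divisor to the strict transform of $B$, and pass to a good minimal model over $S$ by Theorem \ref{gmm}. This does not change the spaces $R_k$. Since $A_s(F)=0$ for some $s$, \eqref{eq-disc} shows that $F$ is still an lc place. So we may assume that
$$
K_X+B\sim_{\mathbb Q}f^*H_Y,
$$
where $f:X\to Y$ is a contraction over $S$ and $H_Y$ is ample over $S$. We put $Z=f(V)$.

A power of any nonzero $s\in R_k$ is pulled back from $Y$. Hence $\Div s+kB=f^*\Gamma_s$ for an effective $\mathbb Q$-Cartier divisor $\Gamma_s$, and quotients of elements of $R_k$ belong to $\mathbb C(Y)$. In particular, $s$ vanishes on $V$ if and only if $Z\subset\Supp\Gamma_s$, and $\mathbb K_k(V)\subset\mathbb C(Z)$. It is enough to find elements $s\in R_l$ with $Z\not\subset\Supp\Gamma_s$ whose quotients generate $\mathbb C(Z)$.

If $Z=Y$, this is Proposition \ref{key} for the single morphism $X\to Y$. From now on, $Z\neq Y$.
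\end{step}

\begin{step}
Let $Z^\circ$ be the union of those images of lc centers which are properly contained in $Z$. We take a log resolution on which the inverse images of $Z$ and $Z^\circ$ are divisors, having simple normal crossings together with the boundary and the exceptional divisor. A stratum of codimension $c$ of a simple normal crossing divisor lies on exactly $c$ components. So the crepant boundary has the following property.
\begin{itemize}
\item[($**$)] Every lc center which maps into $Z$ (resp.~$Z^\circ$) lies on a component of coefficient one which maps into $Z$ (resp.~$Z^\circ$).
\end{itemize}
From this resolution we construct a $\mathbb Q$-factorial dlt blow-up by the minimal model program over $X$. Log discrepancies strictly increase over the loci modified by each step. Hence the dlt blow-up is isomorphic to the resolution at the generic point of each of its strata, and it inherits ($**$). We replace $(X,B)$ with it.

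Let $T=\sum T_j$ be the sum of the components of $\lfloor B\rfloor$ with image $Z$. Let $T^\circ$ be the sum of those which map into $Z^\circ$. Then $T\neq 0$ by ($**$). The divisor $T$ is Cohen--Macaulay (see \cite[Proposition 2.4]{fujino-isolated}), and adjunction gives an slc pair $(T,\Delta)$ with normal components $(T_j,\Delta_j)$. Every component of $T_i\cap T_j$ dominates $Z$. Otherwise it would be a stratum of codimension two which also lies on $T^\circ$.
\end{step}

\begin{step}\label{step-ext}
Let $g:\widetilde X\to X$ be a thrifty resolution. We put $h=f\circ g$ and $K_{\widetilde X}+\widetilde B=g^*(K_X+B)$. Let $\widetilde T$ and $\widetilde T^\circ$ be the strict transforms of $T$ and $T^\circ$. For an integer $a\geq 0$, we define
$$
L_a=aK_{\widetilde X}+a\widetilde B^{=1}+\lceil(a-1)\widetilde B^{<1}\rceil-\widetilde T^\circ
$$
and
$$
\Theta_a=\widetilde B^{=1}-\widetilde T-\widetilde T^\circ+\{-(a-1)\widetilde B^{<1}\}.
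$$
Then $(\widetilde X,\Theta_a)$ is a log smooth lc pair and
$$
L_a-\widetilde T-(K_{\widetilde X}+\Theta_a)\sim_{\mathbb Q}(a-1)h^*H_Y .
$$
By ($**$), no stratum of $(\widetilde X,\Theta_a)$ maps into $Z$. The sheaf $h_*\mathcal O_{\widetilde T}(L_a)$ is supported on $Z$. So its connecting homomorphism to $R^1h_*\mathcal O_{\widetilde X}(L_a-\widetilde T)$ is zero by Theorem \ref{van}(1), and
\begin{equation}\label{eq-seq}
0\to h_*\mathcal O_{\widetilde X}(L_a-\widetilde T)\to h_*\mathcal O_{\widetilde X}(L_a)\to h_*\mathcal O_{\widetilde T}(L_a)\to 0
\end{equation}
is exact. We use this twice.

First let $a=0$. The divisor $\lceil-\widetilde B^{<1}\rceil$ is effective and $g$-exceptional. Hence the middle term of \eqref{eq-seq} is $\mathcal O_Y$ at the generic point of $Z$. It follows that every regular function on the generic fiber of $\widetilde T\to Z$ belongs to $\mathbb C(Z)$. Thus the generic fiber of $T\to Z$ is geometrically connected.

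Next let $a=l\geq 2$. Theorem \ref{van}(2) shows that
\begin{equation}\label{eq-surj}
H^0(\widetilde X,\mathcal O_{\widetilde X}(L_l))\to H^0(\widetilde T,\mathcal O_{\widetilde T}(L_l))
\end{equation}
is surjective. Since $lB$ is integral, $g_*L_l\leq l(K_X+B)$. So the left-hand side is a subspace of $R_l$.
\end{step}

\begin{step}
The pairs $(T_j,\Delta_j)$ over the normalization of $Z$ are now as in \ref{setting}. For (iv), we restrict to $T$ the pull-back of a general section of a sufficiently divisible multiple of $H_Y$. Let $\theta$ and $N_l$ be given by Proposition \ref{key}. For $0\neq\varphi\in N_l$, we claim that $\eta=\varphi\theta^{l/l_0}$ is a section of $\mathcal O_{\widetilde T}(L_l)$.

Let $D$ be a prime divisor on $\widetilde T_j$, with coefficient $b$ in $(\widetilde B-\widetilde T_j)|_{\widetilde T_j}$. The pull-back of the effective divisor $\Div\eta+l\Delta_j$ is effective, so
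$$
\ord_D\eta\geq-\lfloor lb\rfloor .
$$
If $b<1$, then $\lfloor lb\rfloor\leq\lceil(l-1)b\rceil$. If $D\subset\widetilde T^\circ$, then $D$ is the strict transform of a vertical component of $\lfloor\Delta_j\rfloor$, and $\ord_D\eta\geq-l+1$ by Proposition \ref{key}(2). Therefore $\eta$ is a section of $L_l$ on every $\widetilde T_j$. The components of $\widetilde T_i\cap\widetilde T_j$ dominate $Z$, and $g$ is an isomorphism at their generic points. The sections agree there because $\theta$ is defined on the whole generic fiber of $T\to Z$. Since $\widetilde T$ is a simple normal crossing divisor, they glue. This proves the claim.

By \eqref{eq-surj}, there is $s_\varphi\in R_l$ whose residue along $T$ is $\eta$. It does not vanish on any $T_j$, so $Z\not\subset\Supp\Gamma_{s_\varphi}$. Moreover, $(s_{\varphi'}/s_\varphi)|_Z=\varphi'/\varphi$. These quotients generate $\mathbb C(Z)$ by Proposition \ref{key}(1).
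\end{step}
This completes the proof.
\end{proof}

\begin{rem}
Theorem \ref{thm-main}(1) cannot be extended to all the points of an lc center. Nakamura and Shibata \cite{ns} construct lc threefolds whose index at a special point of a one-dimensional lc center is arbitrarily large.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-slc}]
The divisor $K_X+B$ is semi-ample by Theorem \ref{gmm} and \cite[Theorem 1.4]{fg}, so $f:X\to Y$ exists with $f_*\mathcal O_X=\mathcal O_Y$. Let $Z$ be an irreducible component of $Y$. The fiber of $f$ over its generic point is a geometrically connected slc pair. Let $(T_j,\Delta_j)$ be the components of the normalization of $(X,B)$ which dominate $Z$. Over the normalization of $Z$, they are as in \ref{setting}.

For $0\neq\varphi\in N_l$, we take $\varphi\theta^{l/l_0}$ on the $T_j$ and zero on the other components. Consider a codimension one component of the double locus of $X$. If it dominates $Z$, then the residues on its branches agree by the choice of $\theta$. Otherwise they are zero by Proposition \ref{key}(2). Since $X$ is $S_2$, we obtain a section of $\mathcal O_X(l(K_X+B))$ (cf.~\cite[Proposition 5.8]{kollar}). These sections are nonzero over the generic point of $Z$, and zero over the other generic points of $Y$. Their quotients generate $\mathbb C(Z)$. Letting $Z$ vary, we get the theorem.
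\end{proof}

\section{Plurigenera of isolated singularities}\label{sec6}

\begin{say}\label{lcmod}
Let $P\in X$ and $\pi:Y\to X$ be as in the introduction. By algebraization, we may assume that $X$ is an affine variety, smooth outside $P$. By Theorem \ref{gmm}, $(Y,E)$ has a canonical model $(X^c,E^c)$ over $X$. This is an lc pair with $K_{X^c}+E^c$ ample over $X$, and $E^c$ is the reduced exceptional divisor of $X^c\to X$. All its lc centers lie over $P$.

Call a section of $\mathcal O_X(kK_X)$ \emph{integrable} if it belongs to $\pi_*\mathcal O_Y(kK_Y+(k-1)E)$. By \eqref{eq-disc} on $(Y,E)$, a nonzero section $s$ is integrable if and only if $A_s(F)>0$ for every prime divisor $F$ over $P$. Hence, by \eqref{eq-disc} on $(X^c,E^c)$, a section of $k(K_{X^c}+E^c)$ is integrable if and only if it vanishes on every lc center of $(X^c,E^c)$.
\end{say}

\begin{prop}\label{growth}
Let $m=m(n,1)$ be as in Theorem \ref{thm-main}. If $(X^c,E^c)$ has no lc center, then $\delta_k=0$ for every $k\geq1$. If it has an lc center of dimension $d$, then
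$$
\delta_{km}\geq\binom{k+d}{d}
$$
for every $k\geq 1$.
\end{prop}

\begin{proof}
If there is no lc center, then $E^c=0$ and $X^c\to X$ is small. So every section of $\mathcal O_X(kK_X)$ is a section of $kK_{X^c}$, and it is integrable by \ref{lcmod}.

Let $V$ be an lc center of dimension $d$. We apply Theorem \ref{thm-main} to $(X^c,E^c)\to X$. By ampleness, we get sections $s_0,\dots,s_d$ of $m(K_{X^c}+E^c)$ such that $s_0$ does not vanish on $V$ and the functions $(s_i/s_0)|_V$, $1\le i\le d$, are algebraically independent. No nonzero homogeneous polynomial of degree $k$ in the $s_i$ vanishes on $V$. By \ref{lcmod}, none of them is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sing}]
Statement (1) follows from Proposition \ref{growth}. Assume that $K_X$ is $\mathbb Q$-Cartier.

If $X$ is lc, then $(X^c,E^c)=(X,0)$. In the log terminal case, $\delta_m=0$. Otherwise $P$ is the only lc center. By Theorem \ref{thm-main}, $mK_X$ is Cartier. The integrable sections are those vanishing at $P$, so $\delta_m=1$.

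If $X$ is not lc, then $E^c\neq0$. Indeed, otherwise $X^c\to X$ would be small, hence crepant, and $X$ would be lc. A component of $E^c$ is an lc center of dimension $n-1$, so $\delta_m\geq n$ by Proposition \ref{growth}.
\end{proof}

\begin{rem}
There is no such criterion for the log plurigenera
$$
\lambda_k=\dim_{\mathbb C}\mathcal O_X(kK_X)/\pi_*\mathcal O_Y(kK_Y+kE).
$$
Let $X$ be the cone over a curve $C$ of genus two, polarized by $dK_C$. Then $\lambda_k=\sum_{j\geq1}h^0(C,(k-jd)K_C)$. This is zero for $k<d$ and positive for $k=d$.
\end{rem}

\end{document}
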